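\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\p}{\partial}
\newcommand{\g}{\mathbf{g}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\begin{document}

\title[Closed star products on unstable manifolds]
{Closed star products on unstable K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D55, 32Q15, 32Q26, 32A25}
\keywords{deformation quantization, closed star product, trace density,
Futaki invariant, ball quotient}

\begin{abstract}
In every dimension $n\geq 3$ we construct compact K-unstable K\"ahler
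manifolds on which the half-form star product with separation of variables
is closed to all orders. Its canonical trace density is given by the same
formula as on complex projective space. We also construct compact
pseudo-K\"ahler manifolds of every indefinite signature which are not locally
homogeneous and whose standard star product is closed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $(M,\omega_{-1})$ be a connected pseudo-K\"ahler manifold of complex
dimension $n$. A star product $\star$ on $M$ is an associative deformation of
the pointwise product on $C^\infty(M)((\nu))$ in the direction of the Poisson
bracket, given by bidifferential operators. It has a canonical trace density
$\mu_\star$. We normalize this density as in \cite{K3}, so that its leading
term is
\begin{equation}\label{E:lambda}
   \lambda=\frac{1}{n!}\left(-\frac{i}{\nu}\,\omega_{-1}\right)^n .
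\end{equation}
For compact $M$, the algebraic index theorem of Fedosov \cite{F} and of Nest
and Tsygan \cite{NT} reads
\begin{equation}\label{E:index}
   \int_M\mu_\star=\int_M e^{\theta_\star}\hat A(M),
\end{equation}
where $\theta_\star$ is the characteristic class of $\star$. For star products
with separation of variables, Karabegov \cite{K3} derived (\ref{E:index}) by
the heat kernel method.

Formula (\ref{E:index}) does not tell how $\mu_\star$ is distributed over $M$.
We call $\star$ \emph{closed} if $\mu_\star$ is a formal constant multiple of
the Liouville form. These are the strongly closed products of \cite{CFS}. For
a closed product, (\ref{E:index}) determines the trace density at every point
and to all orders.

The metric determines a one-parameter family of star products with separation
of variables. Let $\rho$ be the Ricci form. For $t\in\mathbb R$, let $\star_t$
be the product with the classifying form
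\[
   \nu^{-1}\omega_{-1}-t\rho .
\]
Its class is $-i\left(\nu^{-1}[\omega_{-1}]+(\frac12-t)[\rho]\right)$. Two
values of $t$ are distinguished. The \emph{standard} product $\star_0$ is the
formal version of Berezin's quantization \cite{B}. The \emph{half-form} product
$\star_{1/2}$ has the class $-i\nu^{-1}[\omega_{-1}]$. For it, (\ref{E:index})
is the index formula for the spin Dirac operator twisted by powers of a
prequantum bundle, as in quantization with metaplectic correction \cite{Ch}.

Closedness of $\star_t$ is an infinite system of differential equations on the
metric. Locally homogeneous metrics satisfy it, and it is usually regarded as
a very rigid condition (see \cite{RT}). For $t=0$ it is the formal counterpart
of the regularity condition of Cahen, Gutt, and Rawnsley \cite{CGR}. Arezzo,
Loi, and Zuddas conjectured in \cite{ALZ} that a compact K\"ahler metric with
infinitely many balanced multiples is homogeneous, and a related rigidity
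conjecture for $\CP^n$ is due to Lu and Tian \cite{LT}. Inhomogeneous regular
quantizations do exist on noncompact manifolds, as shown by Cannas Aghedu and
Loi \cite{CL}; see also \cite{Fe}. For Fedosov star products, La Fuente-Gravy
\cite{LF} and Futaki and Ono \cite{FO} studied the first nontrivial closedness
equation as a moment map equation, in parallel with the theory of constant
scalar curvature metrics and K-stability.

For $t\neq 1/2$, the first closedness equation says that the scalar curvature
is constant (Corollary \ref{C:first}). For $t=1/2$ this equation is empty, and
one can ask whether the remaining equations force homogeneity, or at least
stability. We show that they force neither. In every dimension $n\geq3$ we
construct infinitely many projective manifolds with K\"ahler metrics such that
\begin{equation}\label{E:half}
   \mu_{\star_{1/2}}=\prod_{j=1}^n
   \left(1+\Big(j-\frac{n+1}{2}\Big)\nu\right)\lambda ,
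\end{equation}
while the K\"ahler class has a nonzero Futaki invariant (Theorem \ref{T:half}).
In every dimension $n\geq2$ we construct compact pseudo-K\"ahler manifolds of
complex signature $(n-1,1)$, with a nonconstant Ricci eigenvalue, such that
\begin{equation}\label{E:stand}
   \mu_{\star_0}=\prod_{j=1}^n(1+j\nu)\,\lambda
\end{equation}
(Theorem \ref{T:stand}). By (\ref{E:index}), formulas (\ref{E:half}) and
(\ref{E:stand}) also hold for the Fubini--Study metric on $\CP^n$. We do not
settle the case of the standard product of a positive definite metric, and the
conjectures of \cite{ALZ} and \cite{LT} are not decided here.

Our metrics are given by Calabi's ansatz \cite{Ca} on projective bundles over
ball quotients. We compute their reproducing kernels by expansion in the fiber
variables, as in \cite{L} and \cite{Fe}. For one value of the curvature of the
bundle, a linear factor coming from the fiber cancels a factor in the Bergman
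kernel of the ball. This value corresponds to a small fractional power of the
canonical bundle of the base. In the K\"ahler case we obtain that power from a
theorem of Stover and Toledo \cite{ST}.

\section{The canonical trace density}\label{S:trace}

We use the conventions of \cite[Section 2]{K3}. A star product with separation
of variables satisfies $a\star f=af$ and $f\star b=fb$ for local holomorphic $a$
and antiholomorphic $b$. By \cite{K1}, it is determined by its classifying form
$\omega=\nu^{-1}\omega_{-1}+\omega_0+\ldots$. We only need forms
$\nu^{-1}\omega_{-1}+\omega_0$ which are real and real analytic. On a chart we
write
\[
   \omega=i\p\bar\p\Phi,\qquad \Phi=\nu^{-1}\Phi_{-1}+\Phi_0,\qquad
   g_{kl}=\frac{\p^2\Phi_{-1}}{\p z^k\p\bar z^l},\qquad \g=\det(g_{kl}).
\]
Then $\rho=-i\p\bar\p\log|\g|$, and $\star_t$ has $\Phi_0=t\log|\g|$. The scalar
curvature $S$ is the trace of $\rho$ with respect to $\omega_{-1}$.

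The formal Berezin transform $\I=1+\nu\Delta+\ldots$ is the formal differential
operator defined by $\I(ba)=b\star a$. Here
$\Delta=g^{lk}\p^2/\p z^k\p\bar z^l$. The operator $\I$ fixes holomorphic and
antiholomorphic functions. A dot will denote $d/d\nu$. The canonical trace
density $\mu_\star$ is the trace density with leading term (\ref{E:lambda}) such
that
\begin{equation}\label{E:norm}
   \frac{d}{d\nu}\int f\,\mu_\star
   =\int\left(\dot f+\dot\Phi f-f\star\dot\Phi\right)\mu_\star
\end{equation}
for all $f$ compactly supported in the chart (see \cite{K2}, \cite{K3}).

The first identity below is the even version of a lemma from
\cite[Section~4]{K3}.

\begin{lemma}\label{L:sym}
For compactly supported $f$ and arbitrary $h$,
\begin{equation}\label{E:sym}
   \int f\star h\;\mu_\star=\int f\,\I^{-1}(h)\,\mu_\star .
\end{equation}
The operator $\I$ is symmetric with respect to $\mu_\star$, and
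\begin{equation}\label{E:mudot}
   \dot\mu_\star=\left(\dot\Phi-\I^{-1}\dot\Phi\right)\mu_\star .
\end{equation}
\end{lemma}

\begin{proof}
If $h=\I(ba)$, then
$\int f\star b\star a\,\mu_\star=\int a\star f\star b\,\mu_\star=\int fba\,\mu_\star$.
After integration by parts, (\ref{E:sym}) is an equality of two formal
differential operators applied to $\I^{-1}h$. The products $ba$ span all finite
jets, so (\ref{E:sym}) holds. Its left-hand side is symmetric in $f$ and $h$.
Hence $\I^{-1}$ and $\I$ are symmetric. Formula (\ref{E:mudot}) follows from
(\ref{E:norm}) and (\ref{E:sym}).
\end{proof}

Let $\Phi(x,\bar y)$ be the extension of $\Phi$ from the diagonal which is
holomorphic in $x$ and antiholomorphic in $y$. For $y$ close to $x$, set
\[
   D_x(y)=\Phi(x,\bar y)+\Phi(y,\bar x)-\Phi(x)-\Phi(y)
   =\nu^{-1}D_{-1}(x,y)+D_0(x,y).
\]
The functions $D_{-1}$ and $D_0$ are real and symmetric, and they depend only
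on $\omega$. The function $D_{-1}(x,\cdot)$ has a nondegenerate critical point
at $x$ with critical value zero. We define a formal differential operator $\J$
by the stationary phase expansion
\begin{equation}\label{E:J}
   (\J f)(x)\sim C\int e^{D_x(y)}f(y)\,\lambda(y).
\end{equation}
Here the integrand is cut off to a small neighborhood of the diagonal, $\nu$
tends to zero along the positive imaginary axis, and the number $C$ is chosen
so that $\J=1+O(\nu)$. We use three standard properties of this expansion.
\begin{enumerate}
\item[(a)] The coefficients of $\J$ are polynomials in $g^{lk}$ and in the
derivatives of $\Phi_{-1}$ and $\Phi_0$. These polynomials do not depend on the
signature.
\item[(b)] If the metric is positive definite, $\J f$ is also the Laplace
expansion of $(\pi\nu)^{-n}\int e^{D_x}f\,\g\,dV$ as $\nu\to+0$, where $dV$ is
the Lebesgue measure.
\item[(c)] The operator $\J$ is symmetric with respect to $\lambda$, by
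Fubini's theorem.
\end{enumerate}

We also use a theorem of Karabegov and Schlichenmaier \cite{KS}, which says
that $f\mapsto(\I f)(x)$ is a formal integral at $x$ with the phase $D_x$ and
the density $\mu_\star$. This means that it annihilates the functions
\begin{equation}\label{E:parts}
   vf+\left(vD_x+\operatorname{div}_{\mu_\star}v\right)f
\end{equation}
for all functions $f$ and vector fields $v$. The following description of
$\mu_\star$ is in the spirit of \cite{RT} and \cite{KS}. We prove it in the form
we need.

\begin{proposition}\label{P:char}
We have $\mu_\star=(\J^{-1}1)\,\lambda$. In particular, if $\J1=1/p(\nu)$ is a
formal constant, then $\star$ is closed and $\mu_\star=p(\nu)\lambda$.
\end{proposition}

\begin{proof}
Write $\mu_\star=u\lambda$, where $u=1+O(\nu)$, and set $c=\J u$. We have to
show that $c=1$.

Integration by parts in (\ref{E:J}) shows that the functional
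$f\mapsto\J(uf)(x)$ annihilates the functions (\ref{E:parts}). A formal series
of distributions supported at $x$ with this property is determined by its value
on $1$. Indeed, its first nonzero coefficient annihilates the ideal generated
by the first derivatives of $D_{-1}(x,\cdot)$, which is the maximal ideal at
$x$. It follows that
\begin{equation}\label{E:JI}
   \J(uf)=c\,\I f \quad\mbox{for all } f .
\end{equation}
By (c), the left-hand side of (\ref{E:JI}) is a symmetric operator with respect
to $\mu_\star$. By Lemma \ref{L:sym}, so is $\I$. Therefore $\I$ commutes with
multiplication by $c$. If $c$ had a first nonconstant coefficient,
multiplication by that coefficient would commute with $\Delta$, which is
impossible. Thus $c$ is a formal constant.

We differentiate the expansion $c\sim C\int e^{D_x}\mu_\star$ with respect to
$\nu$. By (\ref{E:mudot}) and (\ref{E:JI}),
\[
   \dot c=c\,\I\left(\dot D_x+\dot\Phi-\I^{-1}\dot\Phi\right)(x).
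\]
The function $\dot D_x+\dot\Phi$ is the sum of a holomorphic and an
antiholomorphic function of $y$, so $\I$ fixes it. Its value at $x$ is
$\dot\Phi(x)$. Hence $\dot c=0$ and $c=1$.
\end{proof}

\begin{corollary}\label{C:first}
We have $\mu_{\star_t}=\left(1+(\frac12-t)\nu S+O(\nu^2)\right)\lambda$. If
$\star_t$ is closed and $t\neq1/2$, then the scalar curvature is constant.
\end{corollary}

\begin{proof}
We compute the coefficient of $\nu$ in $\J1$ in normal coordinates. The quartic
term of $D_{-1}$ contributes $S/2$, the quadratic term of $\g$ contributes $-S$,
and the quadratic term of $D_0$ contributes $tS$.
\end{proof}

\section{A family of metrics on $\B\times\CP^m$}\label{S:metrics}

We fix positive integers $d,m$ and real numbers $a>0$, $q\neq0$, and set
\begin{equation}\label{E:r}
   n=d+m,\qquad r=m+(m+1)a .
\end{equation}
Let $\B\subset\C^d$ be the unit ball, $N(z)=1-|z|^2$, and
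$\omega_\B=-i\p\bar\p\log N$. On $Y=\B\times\CP^m$ we consider the form
\begin{equation}\label{E:form}
   \omega_{-1}=i\p\bar\p\log\left(|w_0|^2+|w|^2N^{-q}\right)+aq\,\omega_\B ,
\end{equation}
where $[w_0:w]$, with $w\in\C^m$, are homogeneous coordinates. On the chart
$w_0=1$ it has the potential
\[
   \Phi_{-1}=\log(1+T)-aq\log N,\qquad\mbox{where } T=|w|^2N^{-q}.
\]
The function $\tau=T/(1+T)$ extends smoothly to $Y$ and has the range $[0,1]$.

For $\gamma\in SU(d,1)$ there is an affine function $j_\gamma$ without zeros on
$\B$ such that $N(\gamma z)=N(z)|j_\gamma(z)|^{-2}$. The Jacobian of $\gamma$
is $j_\gamma^{-d-1}$. For any branch of $j_\gamma^{-q}$, the mapping
\begin{equation}\label{E:action}
   (z,w)\mapsto\left(\gamma z,\ j_\gamma(z)^{-q}w\right)
\end{equation}
preserves $T$, $\omega_\B$, $\omega_{-1}$, and the measure $N^{-d-1-qm}dV$.
These mappings move any point of $Y$ into the fiber $z=0$.

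\begin{lemma}\label{L:det}
The form $\omega_{-1}$ is K\"ahler if $q>0$ and pseudo-K\"ahler of signature
$(m,d)$ if $q<0$. On the chart $w_0=1$,
\begin{equation}\label{E:det}
   \g=q^d(a+\tau)^d(1+T)^{-m-1}N^{-d-1-qm}.
\end{equation}
\end{lemma}

\begin{proof}
For any function $F(T)$ we have at $z=0$
\begin{equation}\label{E:ddbar}
   i\p\bar\p F(T)=qTF'(T)\,\omega_\B+i\p_w\bar\p_wF(|w|^2).
\end{equation}
Thus $\omega_{-1}=q(a+\tau)\omega_\B+\omega_{FS}$ along the fiber $z=0$, where
$\omega_{FS}$ is the Fubini--Study form. This proves both statements on that
fiber. The general case follows by (\ref{E:action}).
\end{proof}

\begin{lemma}\label{L:curv}
The function
\begin{equation}\label{E:eigen}
   \epsilon=m+1-\frac{r+(d+1)/q}{a+\tau}-\frac{d\,\tau(1-\tau)}{(a+\tau)^2}
\end{equation}
is an eigenvalue of the Ricci tensor, and it is not constant on any open set.
If $d=2$ and $q=1/r$, then the scalar curvature is
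\begin{equation}\label{E:scal}
   S=(m+1)(m+4)-\frac{10r}{a+\tau}-\frac{2\tau(1-\tau)}{(a+\tau)^2},
\end{equation}
which is a strictly increasing function of $\tau\in[0,1]$.
\end{lemma}

\begin{proof}
We have $T\,d\tau/dT=\tau(1-\tau)$. By (\ref{E:det}) and (\ref{E:ddbar}), at
$z=0$,
\begin{align*}
   \rho={}&\left(q(m+1)\tau-\frac{qd\,\tau(1-\tau)}{a+\tau}-d-1-qm\right)
   \omega_\B\\
   &+(m+1)\,\omega_{FS}-d\cdot i\p_w\bar\p_w\log(a+\tau).
\end{align*}
Dividing the coefficient of $\omega_\B$ by $q(a+\tau)$, we obtain
(\ref{E:eigen}). As a rational function of $\tau$, it has a double pole at
$-a$, so it is not constant.

On $\CP^m$ we have $|\p\tau|^2=\tau(1-\tau)$ and
$\Delta_{FS}\tau=m-(m+1)\tau$. Hence
\[
   \Delta_{FS}\log(a+\tau)=\frac{r}{a+\tau}-(m+1)
   -\frac{\tau(1-\tau)}{(a+\tau)^2}.
\]
Substituting this into $S=d\cdot\epsilon+m(m+1)-d\cdot\Delta_{FS}\log(a+\tau)$
with $d=2$ and $q=1/r$, we get (\ref{E:scal}). Finally, $r>1$, and therefore
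\[
   \frac{dS}{d\tau}=\frac{10r-2+4\tau}{(a+\tau)^2}
   +\frac{4\tau(1-\tau)}{(a+\tau)^3}>0 .\qedhere
\]
\end{proof}

\section{Reproducing kernels}\label{S:kernels}

In this section $q>0$. We write reproducing kernels on the diagonal. Their
values at $(z,w)$, $(z',w')$ are obtained by replacing $N$ with
$1-\langle z,z'\rangle$ and $|w|^2$ with $\langle w,w'\rangle$.

\begin{lemma}\label{L:kernel}
Let $l\geq1$ be an integer, $\sigma>d$, and
\[
   W=(a+\tau)(1+T)^{-l-m-1}N^{\sigma-d-1-qm}.
\]
The space of holomorphic functions on $\B\times\C^m$ which are square
integrable with respect to $\pi^{-n}W\,dV$ has the reproducing kernel
\begin{equation}\label{E:kernel}
   \K=\frac{(l+m+1)!}{l!}\,N^{-\sigma}\sum_{j=0}^l\binom lj
   \frac{(\sigma+qj-1)\cdots(\sigma+qj-d)}{la+j+r}\,T^j .
\end{equation}
\end{lemma}

\begin{proof}
In the expansion $f=\sum_\alpha f_\alpha(z)w^\alpha$ the terms are orthogonal.
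For $|\alpha|=j$ and $s>m+j$,
\[
   \pi^{-m}\int_{\C^m}|u^\alpha|^2(1+|u|^2)^{-s}\,dV(u)
   =\frac{\alpha!\,\Gamma(s-m-j)}{\Gamma(s)},
\]
and the integral diverges for $s\leq m+j$. Thus only the terms with $j\leq l$
occur. We substitute $w=N^{q/2}u$ and use the identities
\[
   a+\tau=a+1-\frac1{1+T},\qquad (a+1)(l+m+1)-(l-j+1)=la+j+r .
\]
This gives
\[
   \pi^{-m}\int_{\C^m}|w^\alpha|^2\,W\,dV(w)
   =\frac{\alpha!\,(l-j)!}{(l+m+1)!}\,(la+j+r)\,N^{\sigma+qj-d-1}.
\]
For $s>d$, the Bergman space of $\B$ with the measure $\pi^{-d}N^{s-d-1}dV$ has
the kernel $(s-1)\cdots(s-d)N^{-s}$. We apply this with $s=\sigma+qj$ and sum
over $\alpha$, using
$\sum_{|\alpha|=j}|w^\alpha|^2/\alpha!=|w|^{2j}/j!$.
\end{proof}

In the following two cases the denominator in (\ref{E:kernel}) cancels.

\begin{proposition}\label{P:exact}
Let $l\geq1$ be an integer. Assume that one of the following holds:
\begin{enumerate}
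\item[(i)] $d=2$, $q=1/r$, $k=l+\frac{m+1}2$, and
\[
   \Phi=k\Phi_{-1}+\tfrac12\log\g,\qquad
   P(k)=\prod_{j=1}^n\Big(k+j-\frac{n+1}2\Big);
\]
\item[(ii)] $d=1$, $q>0$ is arbitrary, $k=l$, and
\[
   \Phi=k\Phi_{-1}-(1+qr)\log N,\qquad P(k)=\prod_{j=1}^n(k+j).
\]
\end{enumerate}
Then the space of holomorphic functions on $\B\times\C^m$ which are square
integrable with respect to $\pi^{-n}e^{-\Phi}\g\,dV$ has the reproducing kernel
$P(k)e^{\Phi}$.
\end{proposition}

\begin{proof}
(i) By (\ref{E:det}), $e^\Phi=q(a+\tau)(1+T)^lN^{-\sigma}$, where
\[
   \sigma=kaq+\frac{3+qm}{2}=laq+\frac{qr+3}{2}=laq+2 .
\]
Also, $e^{-\Phi}\g=qW$. Since $qr=1$,
\[
   (\sigma+qj-1)(\sigma+qj-2)=q^2(la+j+r)(la+j).
\]
We have $\sum_j\binom lj(la+j)T^j=l(a+\tau)(1+T)^l$. By Lemma \ref{L:kernel},
the required kernel is
\[
   q^{-1}\K=\frac{(l+m+1)!}{(l-1)!}\,e^\Phi=P(k)e^\Phi .
\]

(ii) Here $e^\Phi=(1+T)^lN^{-\sigma}$ with $\sigma=laq+1+qr$, and again
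$e^{-\Phi}\g=qW$. Now $\sigma+qj-1=q(la+j+r)$, whence
\[
   q^{-1}\K=\frac{(l+m+1)!}{l!}\,e^\Phi=P(k)e^\Phi .\qedhere
\]
\end{proof}

{\it Remark.} In case (i) the weight is $e^{-k\Phi_{-1}}\g^{1/2}$. This is the
weight for half-forms with values in the $k$-th power of the prequantum bundle.
Thus their Bergman density on $Y$ is exactly constant, and not only
asymptotically so.

\section{Trace densities on $\B\times\CP^m$}

\begin{theorem}\label{T:local}
Let $Y$ be equipped with the form (\ref{E:form}).
\begin{enumerate}
\item[(i)] If $d=2$ and $q=1/r$, then (\ref{E:half}) holds on $Y$.
\item[(ii)] If $d=1$ and $q=-1/r$, then (\ref{E:stand}) holds on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
First consider either case of Proposition \ref{P:exact}, so that $q>0$.
Replacing $k$ with $\nu^{-1}$ turns $\Phi$ into a formal potential. Let $\J$ be
the corresponding operator (\ref{E:J}) and set $p(\nu)=\nu^nP(1/\nu)$. We claim
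that
\begin{equation}\label{E:claim}
   (\J1)(x)=1/p(\nu)\quad\mbox{for } x=(0,w),\ w\in\C^m .
\end{equation}
For each $l\geq1$ the function $E_l=e^{D_x}$ extends to the nonnegative function
\[
   E_l(y)=\big|e^{\Phi(y,\bar x)}\big|^2e^{-\Phi(x)-\Phi(y)}
\]
on $\B\times\C^m$. Applying the reproducing property to the kernel itself, we
get
\begin{equation}\label{E:repr}
   \pi^{-n}\int_{\B\times\C^m}E_l\,\g\,dV=1/P(k).
\end{equation}
We have $E_l=\phi^{\,l-1}E_1$, where for $y=(z',w')$
\[
   \phi(y)=\frac{|1+\langle w',w\rangle|^2\,N(z')^{aq}}{(1+|w|^2)(1+T(y))}
   \leq\frac{|1+\langle w',w\rangle|^2\,N(z')^{aq}}{(1+|w|^2)(1+|w'|^2)} .
\]
The supremum of $\phi$ outside any neighborhood of $x$ is less than $1$. Since
$E_1\g$ is integrable by (\ref{E:repr}), the contribution of that region to
(\ref{E:repr}) decays exponentially in $l$. By property (b) of $\J$, the series
$(\J1)(x)$ is the asymptotic expansion of $k^n/P(k)$ as $l\to\infty$. This
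proves (\ref{E:claim}).

The function $\J1$ is invariant under the mappings (\ref{E:action}), because
they preserve the classifying form. Hence $\J1=1/p(\nu)$ on $\B\times\C^m$, and
by continuity on $Y$. In case (i) of Proposition \ref{P:exact} the formal
potential is that of $\star_{1/2}$. Statement (i) now follows from Proposition
\ref{P:char}.

To prove (ii), we take $d=1$, fix $a$, $m$, and $w$, and consider the potential
\[
   \nu^{-1}\Phi_{-1}-(1+qr)\log N
\]
for all real $q\neq0$. Its derivatives at $(0,w)$ are polynomials in $q$, and
the entries of the inverse metric at that point are polynomials in $q^{-1}$. By
property (a) of $\J$, every coefficient of $(\J1)(0,w)$ is a Laurent polynomial
in $q$. The right-hand side of (\ref{E:claim}) does not depend on $q$. Since
(\ref{E:claim}) holds for all $q>0$, it holds for all $q\neq0$. At $q=-1/r$ the
potential is $\nu^{-1}\Phi_{-1}$, which is that of $\star_0$. We conclude as
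above.
\end{proof}

\section{Compact quotients}

Let $B=\Gamma\backslash\B$ be a compact ball quotient. Suppose that $\Lambda$ is
a Hermitian holomorphic line bundle on $B$ which locally has holomorphic frames
of squared norm $N^{-q}$. Let
\[
   M=\mathbb P\left(\mathcal O_B\oplus\Lambda^{\oplus m}\right)
\]
be the bundle of lines. It is a projective manifold, and the formula
\begin{equation}\label{E:global}
   \omega_{-1}=i\p\bar\p\log\left(|w_0|^2+\|w\|^2\right)+aq\,\omega_\B,
   \qquad w\in\Lambda^{\oplus m},
\end{equation}
defines a global form on it. Over a small open subset of $B$ this form
coincides with (\ref{E:form}). The function $\tau$ is globally defined on $M$.

The invariant metric on the canonical bundle $K_B$ gives the frame
$dz^1\wedge\ldots\wedge dz^d$ the squared norm $N^{d+1}$. Therefore, if
$(d+1)/q$ is an integer, we can take for $\Lambda$ any line bundle such that
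\begin{equation}\label{E:root}
   \Lambda^{-(d+1)/q}\cong K_B .
\end{equation}

Stover and Toledo proved in \cite{ST} that if $\Gamma_0\subset PU(d,1)$ is a
cocompact arithmetic lattice of simple type, then its preimage in any connected
cover of $PU(d,1)$ is residually finite. Lattices of simple type are those
defined by Hermitian forms over CM fields. Cocompact torsion-free ones exist
for every $d$.

\begin{lemma}\label{L:root}
For every integer $r\geq1$ there exist a compact ball quotient $B$ and a line
bundle $\Lambda$ satisfying (\ref{E:root}) in each of the cases $d=2$, $q=1/r$
and $d=1$, $q=-1/r$.
\end{lemma}

\begin{proof}
Let $d=2$. The function $\gamma\mapsto j_\gamma(0)$ induces an isomorphism
$\pi_1(SU(2,1))\to\pi_1(\C^\ast)$. Hence $j_\gamma(z)^{-1/r}$ is a well-defined
automorphy factor on the connected $r$-fold cover $G$ of $SU(2,1)$. Choose a
torsion-free lattice $\Gamma_0$ as above. Its preimage in $G$ is residually
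finite, so it has a subgroup $\Gamma$ of finite index which meets the finite
kernel of $G\to PU(2,1)$ trivially. The group $\Gamma$ acts freely and
cocompactly on $\B$, and the automorphy factor defines a line bundle $\Lambda$
on the quotient. Its $3r$-th power is defined by the Jacobian $j_\gamma^{-3}$,
so $\Lambda^{3r}\cong K_B^{-1}$.

For $d=1$, take a curve $B$ of genus $r+1$. Then $K_B$ has degree $2r$. It has a
root of order $2r$, because the Jacobian of $B$ is a divisible group.
\end{proof}

From now on $r>m$ is an integer and $a=(r-m)/(m+1)$, so that $a>0$ and
(\ref{E:r}) holds.

\begin{theorem}\label{T:half}
For every $n\geq3$ there exist infinitely many pairwise nonisometric compact
K\"ahler manifolds $(M,\omega_{-1})$ of complex dimension $n$ with the following
properties.
\begin{enumerate}
\item[(i)] The half-form star product is closed, and its canonical trace
density is given by (\ref{E:half}).
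\item[(ii)] No open subset of $M$ is locally homogeneous.
\item[(iii)] The class $[\omega_{-1}]/2\pi$ is rational and has a nonzero Futaki
invariant. It is K-unstable and contains no K\"ahler metric of constant scalar
curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $d=2$, $m=n-2$, and $q=1/r$, and define $M$ by Lemma \ref{L:root} and
(\ref{E:global}). By Proposition \ref{P:char}, the canonical trace density is
local. Thus (i) follows from Theorem \ref{T:local}. Statement (ii) follows from
Lemma \ref{L:curv}.

The first term of (\ref{E:global}) is the curvature form of a line bundle,
$3\omega_\B$ is the curvature form of $K_B$, and $aq$ is rational. Hence
$[\omega_{-1}]/2\pi$ is rational. The circle action $w\mapsto e^{i\vartheta}w$
on $M$ is holomorphic, and $\tau$ is, up to sign, its Hamiltonian. Let $\bar S$
be the average of $S$ and let $dv$ be the Liouville measure of total mass one.
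Up to a nonzero factor, the Futaki invariant of this action is
\[
   \int_M(S-\bar S)\,\tau\,dv
   =\frac12\iint\big(S(x)-S(y)\big)\big(\tau(x)-\tau(y)\big)\,dv(x)\,dv(y).
\]
It is positive, since by Lemma \ref{L:curv} the function $S$ is strictly
increasing in $\tau$. The Futaki invariant depends only on the K\"ahler class
\cite{Fu}, so the class contains no metric of constant scalar curvature. The
product test configurations of the action and of its inverse have nonzero
Donaldson--Futaki invariants of opposite signs \cite{D}. This proves (iii).

Finally, by (\ref{E:scal}),
\[
   \min_M S=(m+1)\left(m+4-\frac{10r}{r-m}\right).
\]
Different integers $r>m$ therefore give nonisometric manifolds.
\end{proof}

{\it Remark.} For $n=3$ one can check the condition $qr=1$ against the index
theorem. Formulas (\ref{E:index}) and (\ref{E:half}) require that
$p_1(M)\kappa=4\kappa^3$ for $\kappa=[\omega_{-1}]/2\pi$, as on $\CP^3$. Let
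$h=c_1(K_B)/3$ and $\xi=c_1(\mathcal O_M(1))$. Then $\xi^2=qh\xi$,
$\kappa=\xi+aqh$, and $p_1(M)=(3+q^2)h^2$. Since $r=1+2a$,
\[
   p_1(M)\kappa=(3+q^2)h^2\xi,\qquad 4\kappa^3=(3q^2r^2+q^2)h^2\xi .
\]
For $q>0$ these classes agree exactly when $qr=1$.

\begin{theorem}\label{T:stand}
For every $n\geq2$ there exists a compact pseudo-K\"ahler manifold of signature
$(n-1,1)$ with a nonconstant Ricci eigenvalue whose standard star product is
closed, with the canonical trace density (\ref{E:stand}). In every indefinite
signature there exists a compact pseudo-K\"ahler manifold which is not locally
homogeneous and whose standard star product is closed.
\end{theorem}

\begin{proof}
Set $d=1$, $m=n-1$, and $q=-1/r$, and define $M$ by Lemma \ref{L:root} and
(\ref{E:global}). The first statement follows from Lemmas \ref{L:det} and
\ref{L:curv} and Theorem \ref{T:local}. To obtain the signature $(m,s)$ with
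$s>1$, multiply $M$ by a complex torus of dimension $s-1$ with a negative
definite flat metric. The function $\J1$ is multiplicative under products and
equals $1$ for a flat metric. By Proposition \ref{P:char}, the standard star
product remains closed. The nonconstant Ricci eigenvalue is also preserved.
\end{proof}

Corollary \ref{C:first} and Theorem \ref{T:half} show that, on compact K\"ahler
manifolds of any dimension $n\geq3$, closedness of $\star_t$ implies the
vanishing of the Futaki invariant if and only if $t\neq1/2$.

\end{document}
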